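\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\lie}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\palg}{\mathfrak p}
\newcommand{\halg}{\mathfrak h}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\tal}{\tilde\alpha}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The c-projective algebras of K\"ahler surfaces via Hermite interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

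\begin{abstract}
Manno, Schumm and Vollmer determined the c-projective algebras of the K\"ahler
surfaces that admit an essential c-projective vector field. We give a short
proof of their classification, and supply the cases missing from its statement.
The $J$-planar curves of a K\"ahler surface are governed by a binary cubic,
which for metrics of Liouville and complex type turns out to be a Hermite
interpolation polynomial. Its antiholomorphic derivative detects constant
holomorphic sectional curvature and otherwise singles out two line fields that
every symmetry preserves. The degree of mobility is not used.
\end{abstract}

\maketitle

\section{Introduction}

The unparametrised geodesics of a surface solve an ordinary differential
equation $y_{xx}=P(x,y,y_x)$ in which $P$ is cubic in $y_x$. Since Lie,
projective vector fields have been studied as the symmetries of this equation.
On a K\"ahler manifold the role of geodesics is played by $J$-planar curves, and
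the corresponding symmetries are called c-projective; see \cite{CEMN} for the
general theory. In complex dimension two, Bolsinov, Matveev, Mettler and
Rosemann \cite{BMMR} listed the metrics with an essential c-projective vector
field, and Manno, Schumm and Vollmer \cite{MSV} found the full symmetry algebras
of these metrics.

The proof in \cite{MSV} relies on the theorem that such a metric has degree of
mobility two unless its holomorphic sectional curvature is constant
\cite{FKMR,BMMR}. This yields a system of partial differential equations for the
vector field, which is solved case by case with the support of computer algebra.
Here we work with the equation of the curves instead. A metric of Liouville or
complex type is specified by two functions $\Theta_0(\rho_0)$, $\Theta_1(\rho_1)$
of one variable, and in suitable holomorphic coordinates its $J$-planar curves
obey
\[
  \frac{d^2w_0}{dw_1^2}=\frac12\,H\Big(-\frac{dw_0}{dw_1}\Big),
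\]
where $H$ is the cubic that agrees with $\Theta_j$ to first order at $\rho_j$,
for $j=0,1$. Both the curvature condition and the symmetries can be read off
from this description. The remaining, degenerate, type is handled by an equally
short formula.

\subsection{Preliminaries}

Let $(M,J,g)$ be a K\"ahler surface of any signature, with Levi-Civita
connection $\nabla$ and K\"ahler form $\omega=g(J\cdot,\cdot)$. A regular curve
$\gamma$ is \emph{$J$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies in the
span of $\dot\gamma$ and $J\dot\gamma$. K\"ahler metrics on $(M,J)$ with the same
$J$-planar curves are \emph{c-projectively equivalent}. A vector field is
\emph{c-projective} if its flow preserves the set of these curves, and
\emph{essential} if in addition it does not preserve $\nabla$. The c-projective
vector fields form a Lie algebra $\palg(g)$, and they are holomorphic,
$\lie_vJ=0$ \cite[\S1.1]{BMMR}. We abbreviate holomorphic sectional curvature to
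HSC. A prime denotes the derivative of a function of one variable.

\begin{fact}[{\cite[Theorem 1.2]{BMMR}}, in the notation of \cite{MSV}]\label{fact}
Near almost every point, a K\"ahler surface of non-constant HSC with an essential
c-projective vector field is c-projectively equivalent to one of the following.
Here $c_j,d_j,\beta$ are real constants, $\varsigma$ is a complex constant and
$\veps=\pm1$. We write $\vartheta_0=ds_0+\rho_1ds_1$ and
$\vartheta_1=ds_0+\rho_0ds_1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \textbf{Liouville type.} In coordinates $(x_0,x_1,s_0,s_1)$, with
$\rho_j,F_j$ functions of $x_j$,
\[
 g=(\rho_0-\rho_1)(F_0^2dx_0^2+\veps F_1^2dx_1^2)
 +\frac{(\rho_0'/F_0)^2\vartheta_0^2+\veps(\rho_1'/F_1)^2\vartheta_1^2}{\rho_0-\rho_1}.
\]
\item \textbf{Complex type.} In coordinates $(z,\bar z,s_0,s_1)$, with $\rho,F$
holomorphic in $z$ and $\rho_0=\rho$, $\rho_1=\bar\rho$,
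\[
 g=\tfrac14(\bar\rho-\rho)(F^2dz^2-\bar F^2d\bar z^2)
 +\frac{4}{\rho-\bar\rho}\Big[(\bar\rho'/\bar F)^2\vartheta_1^2-(\rho'/F)^2\vartheta_0^2\Big].
\]
In both types $\omega=d\rho_0\wedge\vartheta_0+d\rho_1\wedge\vartheta_1$. The
functions are as follows, with $\beta\ne1$ in L2 and C2.
\[
\begin{array}{lll@{\qquad\quad}lll}
\toprule
 &\rho_j&F_j& &\rho&F\\ \midrule
\mathrm{L1}&x_j&c_j&\mathrm{C1}&z&\varsigma\\
\mathrm{L2}&c_je^{(\beta-1)x_j}&d_je^{-(\beta+2)x_j/2}&
\mathrm{C2}&e^{(\beta-1)z}&\varsigma e^{-(\beta+2)z/2}\\
\mathrm{L3}&x_j&c_je^{-3x_j/2}&\mathrm{C3}&z&\varsigma e^{-3z/2}\\
\mathrm{L4}&-\tan x_j&c_je^{-3\beta x_j/2}/\sqrt{|\cos x_j|}&
\mathrm{C4}&-\tan z&\varsigma e^{-3\beta z/2}/\sqrt{\cos z}\\
\bottomrule
\end{array}
\]
\item \textbf{Degenerate type.} In coordinates $(x_0,x_1,s_0,s_1)$, with
$\theta=dx_1-\tau$,
\[
 g=-\rho\,h+\rho F^2dx_0^2+\rho^{-1}(\rho'/F)^2\theta^2,\qquad
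 \omega=-\rho\,d\tau+d\rho\wedge\theta .
\]
The functions $\rho,F$ of $x_0$ and a constant $\nu$ are given by
\[
\begin{array}{llll}
\toprule
 &\rho&F&\nu\\ \midrule
\mathrm{D1}&1/x_0&c_1/\sqrt{|x_0|}&0\\
\mathrm{D2}&c_1e^{(\beta-1)x_0}\quad(\beta\ne1)&d_1e^{-(\beta+2)x_0/2}&-(\beta+2)\\
\mathrm{D3}&1/x_0&c_1e^{-3x_0/2}/\sqrt{|x_0|}&-3\\
\bottomrule
\end{array}
\]
Case D2 is called D2a if $\beta=-2$ and D2b otherwise. For a nowhere vanishing
function $G(s_1)$,
\begin{align*}
 h&=G\,ds_0^2+G^{-1}ds_1^2,&\tau&=s_0\,ds_1&&\text{if }\nu=0,\\
 h&=e^{\nu s_0}G\,(ds_0^2+ds_1^2),&\tau&=\nu^{-1}e^{\nu s_0}G\,ds_1&&\text{if }\nu\ne0.
\end{align*}
\end{enumerate}
\end{fact}

Fact~\ref{fact} only supplies the list of metrics to be studied. Throughout, $M$
is a small coordinate box on which the formulas define a metric. The algebra
$\palg(g)$ depends only on the c-projective class, and so does the property of
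having constant HSC (Lemma~\ref{la:cubic}). The four theorems below therefore
cover all metrics equivalent to a listed one. In the degenerate type we write
$K$ for the Gau{\ss} curvature of $h$, $\halg$ for its algebra of homothetic
vector fields ($\lie_uh=Ch$, $C\in\RR$), and $\kalg\subset\halg$ for its Killing
algebra.

\begin{theorem}\label{thm:HSC}
A metric from Fact~\ref{fact} has constant HSC precisely in the following cases.
\begin{itemize}[leftmargin=4em]
\item[\textup{(L1)}] $\veps=-1$ and $c_1=\pm c_0$.
\item[\textup{(L2)}] $\beta=0$, $\veps=-1$ and $c_1d_0=\pm c_0d_1$; or
 $\beta=-\frac12$ and $c_1=-\veps c_0d_1^2/d_0^2$; or
 $\beta=-2$, $\veps=-1$ and $d_1=\pm d_0$.
\item[\textup{(C1)}] $\varsigma^2\in\RR$.
\item[\textup{(C2)}] $\beta\in\{0,-\frac12,-2\}$ and $\varsigma^2\in\RR$.
\item[\textup{(D1)}] $K=0$.
\item[\textup{(D2a)}] $K=-9/d_1^2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:L}
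For $g$ of Liouville type and non-constant HSC, a basis of $\palg(g)$ consists of
$\del_{s_0}$, $\del_{s_1}$ and the following vector fields.
\begin{itemize}[leftmargin=4em]
\item[\textup{(L1)}] $\del_{x_0}+\del_{x_1}-s_1\del_{s_0}$ \ and \
 $x_0\del_{x_0}+x_1\del_{x_1}+2s_0\del_{s_0}+s_1\del_{s_1}$.
\item[\textup{(L2)}] $\del_{x_0}+\del_{x_1}-(\beta+2)s_0\del_{s_0}-(2\beta+1)s_1\del_{s_1}$
 and, if $\beta=0$, also\\
 $c_0^{-1}e^{x_0}\del_{x_0}+c_1^{-1}e^{x_1}\del_{x_1}+s_1\del_{s_0}$.
\item[\textup{(L3)}] $\del_{x_0}+\del_{x_1}-(3s_0+s_1)\del_{s_0}-3s_1\del_{s_1}$.
\item[\textup{(L4)}] $\del_{x_0}+\del_{x_1}-(3\beta s_0-s_1)\del_{s_0}-(s_0+3\beta s_1)\del_{s_1}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:C}
For $g$ of complex type and non-constant HSC, a basis of $\palg(g)$ in the cases
C1--C4 is obtained from the basis for L1--L4, respectively, on replacing
$x_0,x_1,c_0,c_1$ by $z,\bar z,1,1$.
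\end{theorem}

\begin{theorem}\label{thm:D}
Let $g$ be of degenerate type and non-constant HSC, and put
\[
 \palg_0=\langle\del_{x_0},\ \del_{x_1},\ s_1\del_{x_1}+\del_{s_0}\rangle,\qquad
 \palg_\nu=\langle\del_{x_1},\ \del_{x_0}+\nu x_1\del_{x_1}+\del_{s_0}\rangle\quad(\nu\ne0).
\]
\begin{itemize}[leftmargin=6em]
\item[\textup{(D1)}]
 \textup{(i)} If $K$ is constant, so that $G$ is a polynomial of degree two, then
 $\dim\palg(g)=5$.\\
 \textup{(ii)} If $\dim\halg=2$, then
 \begin{equation}\label{eq:G0}
  G=\kappa\,|\mu_1s_1+\mu_2|^{2(\mu_1+1)/\mu_1}\quad(\mu_1\ne0,-1,-2)
  \quad\text{or}\quad G=\kappa\,e^{2s_1/\mu_2}\quad(\mu_1=0),
 \end{equation}
 and $\palg(g)$ is $4$-dimensional, spanned by $\palg_0$ and
 \[
  2x_0\del_{x_0}+2x_1\del_{x_1}+(\mu_1+2)s_0\del_{s_0}-(\mu_1s_1+\mu_2)\del_{s_1}.
 \]
 \textup{(iii)} Otherwise $\palg(g)=\palg_0$.
\item[\textup{(D2a)}]
 \textup{(i)} If $K$ is constant, then $\dim\palg(g)=5$.\\
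 \textup{(ii)} Otherwise $\palg(g)=\palg_0$.
\item[\textup{(D2b), (D3)}]
 \textup{(i)} If $K$ is constant, then $K=0$ and $\dim\palg(g)=5$.\\
 \textup{(ii)} If $\dim\halg=2$, then $\dim\palg(g)=3$.\\
 \textup{(iii)} Otherwise $\dim\halg=1$ and $\palg(g)=\palg_\nu$.
\end{itemize}
The generators not displayed here are given in Section~\ref{sec:D.final}.
\end{theorem}

These are Theorems 1--4 of \cite{MSV}, with three corrections to the arXiv
version.
\begin{itemize}[leftmargin=1.5em]
\item The value $\beta=0$ in L2 and C2 is absent from \cite[Theorem 1]{MSV}. It
has to be included: with the $\rho_j$ as coordinates, L2 for $\beta=0$ is L1 with
constants $d_j/c_j$, and likewise C2 becomes C1.
\item The exponential family in \eqref{eq:G0} is absent from
\cite[Theorem 4]{MSV}.
\item Two signs are changed. The one in L2 for $\beta=-\frac12$ agrees with the
table in \cite[\S2.1]{MSV}, and the one of $x_1\del_{x_1}$ in $\palg_\nu$ agrees
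with \cite{BMMR}.
\end{itemize}

Several ingredients of our proof are known. The normal form \eqref{eq:ortho} and
its holomorphic coordinates are those of Apostolov, Calderbank and Gauduchon
\cite{ACG}, who also obtained the criteria for constant HSC in Riemannian
signature (see the summary in \cite[\S1.2]{CMR}). The degenerate type is
Calabi's ansatz, cf.\ \cite{HS}. The leading coefficient of $H$ occurs, up to a
factor, as the function $B$ in \cite[\S2]{CMR}. The quantity $\dbar\Pi$ below is
the c-projective Weyl tensor, which goes back to Tashiro \cite{Tashiro} and has
been used to constrain compatible metrics \cite{Mettler} and symmetries
\cite{KMT}. That a symmetry moves $\rho_0,\rho_1$ according to a quadratic
polynomial is familiar from \cite{Solodovnikov,BMMR,MSV}, and the description of
the degenerate type by lifted homotheties is due to \cite{MSV}. To our knowledge,
the interpolation formula and the derivation of the algebras from the zeros of
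$\dbar\Pi$ are new. Beyond the holomorphy of c-projective vector fields, the
proofs use only textbook facts.

In Section~\ref{sec:HSC} we compute the equation of $J$-planar curves and deduce
Theorem~\ref{thm:HSC}. Section~\ref{sec:method} contains the step common to the
other three theorems, whose proofs occupy Sections~\ref{sec:LC} and~\ref{sec:D}.

\section{Constant holomorphic sectional curvature}\label{sec:HSC}

\subsection{The cubic of a K\"ahler surface}
Fix holomorphic coordinates $w=(w_0,w_1)$. Let $X$ be a $(1,0)$-vector field with
constant components, and put
\[
 \Gamma=\Gamma(X)=\nabla_XX,\qquad \Pi(X)=\det\big(X,\Gamma(X)\big).
\]
Then $\Pi=\Pi[g]$ is a cubic form in $X$ whose coefficients are smooth functions
on $M$. Since $g$ is K\"ahler, the mixed Christoffel symbols vanish. So a curve
is $J$-planar if and only if $\ddot w+\Gamma(\dot w)\in\CC\dot w$, that is,
\begin{equation}\label{eq:ode}
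 \det(\dot w,\ddot w)+\Pi(\dot w)=0 .
\end{equation}
For the same reason $g(\Gamma,\del_{\bar w_l})=X\big(g(X,\del_{\bar w_l})\big)$.
We shall write each metric as $g=\sum_jg_j\alpha_j\tal_j$ with $(1,0)$-forms
$\alpha_j$ and $(0,1)$-forms $\tal_j$. With $a_j=\alpha_j(X)$, the last identity
becomes
\begin{equation}\label{eq:Gamma}
 \sum_jg_j\,\alpha_j(\Gamma)\,\tal_j=X\Big(\sum_jg_ja_j\tal_j\Big),
\end{equation}
where $X$ differentiates the coefficients of $d\bar w_0$ and $d\bar w_1$.

\begin{lemma}\label{la:cubic}
\textup{(i)} Two K\"ahler metrics on $(M,J)$ are c-projectively equivalent if and
only if they have the same cubic $\Pi$.

\noindent\textup{(ii)} The set $Z\subset T^{1,0}M$ of vectors $X$ with
$\dbar\Pi(X)=0$ does not depend on the coordinates.

\noindent\textup{(iii)} The metric has constant HSC if and only if $\dbar\Pi=0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:ode}, since every vector is the velocity of a
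$J$-planar curve, namely a geodesic. For constant $X,Y$ the curvature is
$R(\bar Y,X)X=\bar Y(\Gamma(X))$. Hence $X\in Z$ if and only if
$R(\bar Y,X)X\in\CC X$ for all $Y$, which proves (ii).

If this holds for all $X$, then $R(\bar Y,X)X=b(X,\bar Y)X$ with $b$ bilinear.
The K\"ahler symmetries give $b(X,\bar Y)g(X,\bar V)=b(X,\bar V)g(X,\bar Y)$.
Thus $b(X,\cdot)$ is proportional to $g(X,\cdot)$ for every $X$, and $b$ is a
multiple of $g$. The HSC then depends only on the point, and is constant by
Schur's lemma. Conversely, a curvature tensor of constant HSC has this form. See
\cite[Ch.~IX, \S7]{KN} for the last two facts, whose proofs are valid in any
signature.
\end{proof}

\subsection{Cases L1--L4 and C1--C4}
Use $\rho_0,\rho_1$ as coordinates and define functions $\Theta_j(\rho_j)$ by
\begin{align*}
 \Theta_0&=(\rho_0'/F_0)^2,&\Theta_1&=-\veps(\rho_1'/F_1)^2&&\text{(Liouville type)},\\
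 \Theta_0&=-4(\rho'/F)^2,&\Theta_1&=\overline{\Theta_0}&&\text{(complex type)}.
\end{align*}
In the complex type, $\del_{\rho_0}$ and $\del_{\rho_1}$ are Wirtinger
derivatives. With $\Delta=\rho_0-\rho_1$, $g_0=\Theta_0/\Delta$,
$g_1=-\Theta_1/\Delta$ and $\eta_j=d\rho_j/g_j$, both types read
\begin{equation}\label{eq:ortho}
 g=\sum_jg_j(\eta_j^2+\vartheta_j^2),\qquad \omega=\sum_jg_j\,\eta_j\wedge\vartheta_j .
\end{equation}
So $\alpha_j=\eta_j+i\vartheta_j$ has type $(1,0)$ and
$\tal_j=\eta_j-i\vartheta_j$ has type $(0,1)$. Define real functions $y_0,y_1$ by
$dy_0=\sum_j\rho_j\,d\rho_j/\Theta_j$ and $dy_1=-\sum_jd\rho_j/\Theta_j$, and let
$w_k=y_k+is_k$. Then
\[
 \alpha_0=dw_0+\rho_1dw_1,\qquad \alpha_1=dw_0+\rho_0dw_1,
\]
so $w_0,w_1$ are holomorphic coordinates. The same formulas with $\bar w$ in
place of $w$ give the $\tal_j$. The cubic $\Pi$ is determined by its values on
the vectors $X_t=t\,\del_{w_0}-\del_{w_1}$, $t\in\CC$.

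\begin{lemma}\label{la:Hermite}
We have $\Pi(X_t)=-\frac12H(t)$, where $H$ is the unique polynomial in $t$ of
degree at most three with
\begin{equation}\label{eq:Hermite}
 H(\rho_j)=\Theta_j(\rho_j),\qquad \del_tH(\rho_j)=\Theta_j'(\rho_j)\qquad(j=0,1).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=X_t$, so that $a_0=t-\rho_1$ and $a_1=t-\rho_0$. Put $\ell_0=a_0/\Delta$,
$\ell_1=-a_1/\Delta$ and $S=\Theta_0\ell_0^2+\Theta_1\ell_1^2$. Then
$\ell_0+\ell_1=1$ and
\[
 2X\rho_j=g_ja_j=\Theta_j\ell_j,\qquad 2X\ell_1=-2X\ell_0=S/\Delta,\qquad
 d\bar w_1=(\tal_1-\tal_0)/\Delta .
\]
Twice the right-hand side of \eqref{eq:Gamma} is therefore
\[
 \Theta_0\big(\Theta_0'\ell_0^2-S/\Delta\big)\tal_0
 +\Theta_1\big(\Theta_1'\ell_1^2+S/\Delta\big)\tal_1
 +2\Theta_0\Theta_1\ell_0\ell_1(\tal_1-\tal_0)/\Delta ,
\]
whence
\[
 2\alpha_0(\Gamma)=\Delta\Theta_0'\ell_0^2-S-2\Theta_1\ell_0\ell_1,\qquad
 2\alpha_1(\Gamma)=-\Delta\Theta_1'\ell_1^2-S-2\Theta_0\ell_0\ell_1 .
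\]
Now $\Pi(X)=(dw_0+t\,dw_1)(\Gamma)=\ell_1\alpha_0(\Gamma)+\ell_0\alpha_1(\Gamma)$, so
\[
 -2\Pi(X)=\ell_0^2\big[(1+2\ell_1)\Theta_0+(t-\rho_0)\Theta_0'\big]
         +\ell_1^2\big[(1+2\ell_0)\Theta_1+(t-\rho_1)\Theta_1'\big].
\]
This is Hermite's formula for the solution of \eqref{eq:Hermite}.
\end{proof}

Differentiate \eqref{eq:Hermite} with respect to $\rho_0$. We find that the cubic
$\del_{\rho_0}H$ vanishes at $t=\rho_0$ and vanishes doubly at $t=\rho_1$, so it
is a multiple of $a_0^2a_1$. Likewise $\del_{\rho_1}H$ is a multiple of
$a_0a_1^2$. Since $\dbar\rho_j=\frac12g_j\tal_j$, there are functions $W_0,W_1$
with
\begin{equation}\label{eq:Weyl}
 \dbar\Pi(X)=W_0\,a_0^2a_1\,\tal_0+W_1\,a_0a_1^2\,\tal_1 .
\end{equation}
Moreover, $\dbar\Pi=0$ if and only if $H$ is independent of the point. By
\eqref{eq:Hermite} and Lemma~\ref{la:cubic}, \emph{the HSC is constant if and
only if $\Theta_0$ and $\Theta_1$ are one and the same polynomial of degree at
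most three.}

For both types and both values of $j$, the formulas in Fact~\ref{fact} give
\begin{equation}\label{eq:logder}
\begin{array}{c|cccc}
 &\mathrm{L1,\ C1}&\mathrm{L2,\ C2}&\mathrm{L3,\ C3}&\mathrm{L4,\ C4}\\ \hline
 \rule{0pt}{2.6ex}\Theta_j'(t)/\Theta_j(t)&0&p/t&3&3(t-\beta)/(1+t^2)
\end{array}
\qquad\text{where } p=\frac{3\beta}{\beta-1}\ne3 .
\end{equation}
The logarithmic derivative of a polynomial vanishes at infinity and has integer
residues. This rules out the third column, and also the fourth, where the residue
at $i$ is $\frac32(1+i\beta)$. In the second column we need $p=0,1,2$, that is,
$\beta=0,-\frac12,-2$. It remains to compare constant factors. The identity
$\Theta_0=\Theta_1$ means $c_1^2=-\veps c_0^2$ in L1,
$c_0^{2-p}d_1^2=-\veps c_1^{2-p}d_0^2$ in L2, and $\varsigma^2=\bar\varsigma^2$
in C1 and C2. These are the conditions in Theorem~\ref{thm:HSC}.

\subsection{Cases D1--D3}
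Let $\zeta=s_0+i\int ds_1/G$ and $\lambda=G$ if $\nu=0$, and let $\zeta=s_0+is_1$
and $\lambda=e^{\nu s_0}G$ otherwise. Then
\[
 h=\lambda\,d\zeta\,d\bar\zeta,\qquad d\tau=\tfrac i2\lambda\,d\zeta\wedge d\bar\zeta,
 \qquad (\lambda_\zeta/\lambda)_{\bar\zeta}=-\tfrac12\lambda K .
\]
Regard $\phi=\rho^{-1}(\rho'/F)^2$ as a function of $\rho$, and define $y$ by
$d\rho=\phi\,dy$. The forms $\alpha_0=dy+i\theta$ and $\alpha_1=d\zeta$ have type
$(1,0)$. Choose a function $\psi(s_0,s_1)$ such that $-i\tau-d\psi$ is a multiple
$f\,d\zeta$ of $d\zeta$, by solving a $\dbar$-equation in one variable. Then
$w=y+ix_1+\psi$ and $\zeta$ are holomorphic coordinates, and
\begin{equation}\label{eq:Calabi}
 g=\phi\,\alpha_0\bar\alpha_0-\rho\,h,\qquad \alpha_0=dw+f\,d\zeta,\qquad
 f_{\bar\zeta}=-\tfrac12\lambda,\qquad d\rho=\phi\re\alpha_0 .
\end{equation}
The third identity expresses $d\alpha_0=-i\,d\tau$. We apply \eqref{eq:Gamma}
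with $\tal_j=\bar\alpha_j$, $g_0=\phi$ and $g_1=-\rho\lambda$. From
$X\rho=\frac12\phi a_0$, $Xa_0=f_\zeta a_1^2$ and
$X\bar\alpha_0=-\frac12\lambda a_1\bar\alpha_1$ we get
\[
 \alpha_0(\Gamma)=\tfrac12\phi'a_0^2+f_\zeta a_1^2,\qquad
 \alpha_1(\Gamma)=\frac\phi\rho\,a_0a_1+\frac{\lambda_\zeta}{\lambda}\,a_1^2 .
\]
As $\Pi=a_0\alpha_1(\Gamma)-a_1\alpha_0(\Gamma)$, it follows that
\begin{equation}\label{eq:PiD}
 \Pi(X)=-\tfrac12m\,a_0^2a_1+\frac{\lambda_\zeta}{\lambda}\,a_0a_1^2-f_\zeta\,a_1^3,
 \qquad m:=\phi'-\frac{2\phi}{\rho}.
\end{equation}
Using $\dbar a_0=-\frac12\lambda a_1\bar\alpha_1$ and
$f_{\zeta\bar\zeta}=-\frac12\lambda_\zeta$, we see that the $a_1^3$ terms in
$\dbar\Pi$ cancel. So \eqref{eq:Weyl} holds again, with
\[
 W_0=-\tfrac14\phi\,m',\qquad W_1=\tfrac12\lambda\,(m-K).
\]
Hence \emph{the HSC is constant if and only if $m$ and $K$ equal the same
constant.}

To evaluate $m$, put $\sigma=\phi/\rho^2$, so that $m=\rho^2\,d\sigma/d\rho$ and
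$dy=d\rho/(\sigma\rho^2)$. In the cases D1, D2 and D3, the function $\sigma$
equals $\pm c_1^{-2}$, $(\beta-1)^2c_1^{-1}d_1^{-2}e^{3x_0}$ and
$\pm c_1^{-2}e^{3x_0}$, respectively. Therefore
\begin{equation}\label{eq:m}
 dy=\mathrm{const}\cdot e^{\nu x_0}dx_0,\qquad m=m_0e^{-\nu x_0},\qquad
 m_0=\begin{cases}0&\text{(D1)},\\ 3(\beta-1)/d_1^2&\text{(D2)},\\ \mp3/c_1^2&\text{(D3)}.\end{cases}
\end{equation}
Thus $m$ is constant only in D1, where $m=0$, and in D2a, where $m=-9/d_1^2$.
This completes the proof of Theorem~\ref{thm:HSC}.

\section{Method for Theorems~\ref{thm:L}, \ref{thm:C} and \ref{thm:D}}\label{sec:method}

Let $v$ be a holomorphic vector field with flow $\Phi_\epsilon$, and put
\[
 \delta\Pi(X)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Pi[\Phi_\epsilon^*g](X)
 =\det\big(X,(\lie_v\nabla)(X,X)\big).
\]
The vanishing of this expression is a tensorial condition, so it persists under
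pullback by $\Phi_\epsilon$. By Lemma~\ref{la:cubic}(i), \emph{$v$ is
c-projective if and only if $\delta\Pi=0$.}

From now on $g$ has non-constant HSC, so the open set $U=\{\dbar\Pi\ne0\}$ is not
empty. On $U$, the shape of \eqref{eq:Weyl} restricts the symmetries severely.

\begin{lemma}\label{la:lines}
Let $v\in\palg(g)$. The following hold on $U$.

\noindent\textup{(i)} $\lie_v\alpha_j$ is a multiple of $\alpha_j$, for $j=0,1$.

\noindent\textup{(ii)} In the Liouville and complex types, $d(v(\rho_j))$ is a
multiple of $d\rho_j$. In the degenerate type, $d(v(y))$ is a multiple of $dy$.
\end{lemma}

\begin{proof}
By Lemma~\ref{la:cubic} the flow of $v$ preserves $Z$. Over $U$, formula
\eqref{eq:Weyl} shows that $Z$ is the union of the two line fields $a_0=0$ and
$a_1=0$. By continuity the flow preserves each of them, which is (i).

Each $\tal_j$ is the conjugate of $\alpha_0$ or $\alpha_1$, so $\lie_v\tal_j$ is
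a multiple of $\tal_j$. Let $(\gamma,\vartheta)$ stand for $(d\rho_j,\vartheta_j)$
or, in the degenerate type, for $(dy,\theta)$. The span of $\gamma$ and
$\vartheta$ is that of $\alpha_j$ and $\tal_j$ (with $j=0$ in the degenerate
type), so $\lie_v\gamma=A\gamma+B\vartheta$ for some functions $A,B$. This form
is closed, hence
\[
 0=\gamma\wedge\vartheta\wedge d(A\gamma+B\vartheta)=B\,\gamma\wedge\vartheta\wedge d\vartheta .
\]
Since $d\vartheta_j=d\rho_{1-j}\wedge ds_1$ and $d\theta=-d\tau$, the form
$\gamma\wedge\vartheta\wedge d\vartheta$ vanishes nowhere. So $B=0$.
\end{proof}

In each type, part (ii) will show that certain derivatives of $v$ are both real
and holomorphic, and therefore constant.

\section{Proof of Theorems~\ref{thm:L} and \ref{thm:C} (Liouville and complex type)}\label{sec:LC}

To a real matrix $N=(n_{kl})_{k,l=0,1}$ we attach the polynomials
\[
 q(t)=n_{10}t^2+(n_{00}-n_{11})t-n_{01},\qquad r(t)=3n_{10}t+n_{00}-2n_{11}
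\]
and the real vector field
\[
 v_N=q(\rho_0)\del_{\rho_0}+q(\rho_1)\del_{\rho_1}+\sum_{k,l}n_{kl}\,s_l\,\del_{s_k}.
\]
The next statement reduces both theorems to linear algebra.

\begin{proposition}\label{prop:LC}
The algebra $\palg(g)$ is spanned by $\del_{s_0}$, $\del_{s_1}$ and those $v_N$
for which
\begin{equation}\label{eq:qr}
 q\,\Theta_j'=r\,\Theta_j\qquad(j=0,1).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:LC}}
The fields $\del_{s_k}$ preserve $g$ and $J$. The set $U$ is dense because $g$ is
real analytic, so Lemma~\ref{la:lines} holds on all of $M$.

\smallskip\noindent\textbf{Every symmetry is of the form $v_N$, up to the
$\del_{s_k}$.}
Let $v\in\palg(g)$. By Lemma~\ref{la:lines}(ii), the $v(\rho_j)$ are independent
of $s_0,s_1$, and hence so are the $v(y_k)=\re v(w_k)$. By the Cauchy--Riemann
equations, the holomorphic functions
\[
 n_{kl}:=\del_{w_l}v(w_k)=\del_{y_l}v(y_k)-i\,\del_{s_l}v(y_k)
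\]
are real, and thus constant. So $v(w)=Nw+\mathrm{const}$, and
\[
 \lie_v(dw_0+\rho_jdw_1)=(n_{00}+n_{10}\rho_j)\,dw_0+\big(n_{01}+n_{11}\rho_j+v(\rho_j)\big)dw_1 .
\]
Lemma~\ref{la:lines}(i) now gives $v(\rho_j)=q(\rho_j)$. Therefore $v-v_N$ is a
constant combination of $\del_{s_0}$ and $\del_{s_1}$.

\smallskip\noindent\textbf{The field $v_N$ is holomorphic if and only if
\eqref{eq:qr} holds.}
Put $A=n_{00}+n_{10}\rho_1$. We have
$(q(\rho_0)-q(\rho_1))/\Delta+q'(\rho_0)=A+r(\rho_0)$ and
$\eta_0=\Delta\,d\rho_0/\Theta_0$, so
\[
 \lie_{v_N}\vartheta_0=A\,\vartheta_0,\qquad
 \lie_{v_N}\eta_0=\big(A+(r-q\,\Theta_0'/\Theta_0)(\rho_0)\big)\,\eta_0 .
\]
Hence $\lie_{v_N}\alpha_0$ has type $(1,0)$ exactly when \eqref{eq:qr} holds for
$j=0$. The case $j=1$ is symmetric.

\smallskip\noindent\textbf{If \eqref{eq:qr} holds, then $v_N$ is c-projective.}
The holomorphic functions $v_N(w)-Nw$ are real, hence constant. So the flow is
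affine in $w$, and
\[
 \Pi[\Phi_\epsilon^*g](X)=e^{-\epsilon\tr N}(\Pi\circ\Phi_\epsilon)(e^{\epsilon N}X).
\]
Since $NX_t=(n_{11}-n_{10}t)X_t+q(t)\,\del_tX_t$ and
$3(n_{11}-n_{10}t)-\tr N=-r(t)$, differentiation gives
\[
 -2\,\delta\Pi(X_t)=\mathcal DH,\qquad \mathcal D:=v_N+q(t)\del_t-r(t).
\]
The operator $\mathcal D$ annihilates $\Theta_j(t)$, by \eqref{eq:qr}. It also
preserves divisibility by $(t-\rho_j)^2$, because
$(v_N+q\del_t)(t-\rho_j)=q(t)-q(\rho_j)$. By \eqref{eq:Hermite},
$H(t)-\Theta_j(t)$ is divisible by $(t-\rho_j)^2$. Thus the cubic $\mathcal DH$
has double zeros at both $\rho_0$ and $\rho_1$, and so it vanishes. \qed

\subsection{Finalising the proof of Theorems~\ref{thm:L} and \ref{thm:C}}
We insert \eqref{eq:logder} into \eqref{eq:qr} and compare coefficients. In the
second case we use $p\ne3$, and in the fourth that $1+t^2$ must divide $q$.
\[
\renewcommand{\arraystretch}{1.5}
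\begin{array}{llll}
\toprule
\text{Case}&\text{Conditions}&\text{Basis of solutions }N&q\\ \midrule
\mathrm{L1,\ C1}&n_{10}=0,\ \ n_{00}=2n_{11}
 &\mat0{-1}00,\ \ \mat2001&1,\ \ t\\
\mathrm{L2,\ C2}&n_{10}=0,\ \ \beta n_{01}=0,
 &\mat{-\beta-2}00{-2\beta-1}&(\beta-1)t\\
 &(2\beta+1)n_{00}=(\beta+2)n_{11}
 &\text{and, if }\beta=0,\ \mat0100&-1\\
\mathrm{L3,\ C3}&n_{10}=0,\ \ n_{00}=n_{11}=3n_{01}
 &\mat{-3}{-1}0{-3}&1\\
\mathrm{L4,\ C4}&n_{01}=-n_{10},\ \ n_{00}=n_{11}=3\beta n_{10}
 &\mat{-3\beta}1{-1}{-3\beta}&-(1+t^2)\\
\bottomrule
\end{array}
\]
As $v_N(x_j)=q(\rho_j)/\rho_j'$ and $v_N(z)=q(\rho)/\rho'$, the corresponding
fields $v_N$ are those of Theorems~\ref{thm:L} and~\ref{thm:C}. \qed

\section{Proof of Theorem~\ref{thm:D} (degenerate type)}\label{sec:D}

Let $u=u^0\del_{s_0}+u^1\del_{s_1}\in\halg$, with $\lie_uh=Ch$. Since $d\tau$ is
an area form of $h$, we have $\lie_ud\tau=C\,d\tau$. So there is a function
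$\chi(s_0,s_1)$, unique up to a constant, with
\begin{equation}\label{eq:chi}
 d\chi=\lie_u\tau-C\tau .
\end{equation}
Define the \emph{lift} of $u$ by
\[
 \hat u=v^0\del_{x_0}+(Cx_1+\chi)\del_{x_1}+u,\qquad
 v^0=\begin{cases}Cx_0&\text{if }\nu=0,\\ C/\nu&\text{if }\nu\ne0.\end{cases}
\]

\begin{proposition}\label{prop:D}
The algebra $\palg(g)$ is spanned by
\begin{itemize}
\item $\del_{x_0}$, $\del_{x_1}$ and the lifts of $\halg$, in the case D1;
\item $\del_{x_0}$, $\del_{x_1}$ and the lifts of $\kalg$, in the case D2a;
\item $\del_{x_1}$ and the lifts of $\halg$, in the cases D2b and D3.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:D}}
Let $v\in\palg(g)$. On $U$, Lemma~\ref{la:lines}(i) gives $\del_wv(\zeta)=0$ and
$\lie_v\alpha_0=C\alpha_0$, where $C=\del_wv(w)$. Taking real parts,
$d(v(y))=\re C\,dy-\im C\,\theta$, so $C$ is real on $U$ by
Lemma~\ref{la:lines}(ii). The functions $C$ and $\del_wv(\zeta)$ are holomorphic.
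Hence, on all of $M$,
\begin{equation}\label{eq:fibred}
 \del_wv(\zeta)=0,\qquad \del_wv(w)=C=\mathrm{const}\in\RR .
\end{equation}

Now let $v$ be any holomorphic field satisfying \eqref{eq:fibred}. It projects to
a holomorphic field $u$ on the $\zeta$-plane, and
\[
 \lie_v\alpha_0=C\alpha_0+P\,d\zeta,\qquad \lie_uh=(C+Q)h
\]
for functions $P,Q$ of $\zeta,\bar\zeta$, with $Q$ real. The metric
$\Phi_\epsilon^*g$ is again of the form \eqref{eq:Calabi}, with
$\alpha_0,h,\rho,\phi$ replaced by their pullbacks multiplied by
$e^{-C\epsilon},e^{-C\epsilon},e^{C\epsilon},e^{2C\epsilon}$, respectively. So
$m$ is replaced by $e^{C\epsilon}\Phi_\epsilon^*m$, and the first variations of
$f$, $\lambda$, $m$, $a_0$ are $P$, $Q\lambda$, $v(m)+Cm$, $Pa_1$. Varying
$f_{\bar\zeta}=-\frac12\lambda$ and \eqref{eq:PiD}, we obtain
$P_{\bar\zeta}=-\frac12\lambda Q$ and
\[
 \delta\Pi=-\tfrac12\big(v(m)+Cm\big)a_0^2a_1+(Q_\zeta-mP)\,a_0a_1^2
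 +\Big(\frac{\lambda_\zeta}{\lambda}P-P_\zeta\Big)a_1^3 .
\]
If $v$ is c-projective, then $P=0$ on $U$, and hence $Q=0$ on $U$. Moreover
$\delta\Pi=0$, so all first derivatives of $P$ and $Q$ are linear in $P$,
$\bar P$ and $Q$. By uniqueness for linear ordinary differential equations,
$P=Q=0$ on $M$. Thus a c-projective field projects to a field $u$ and satisfies,
for some $C\in\RR$,
\begin{equation}\label{eq:D.criterion}
 \lie_uh=Ch,\qquad \lie_v\theta=C\theta,\qquad \lie_vdy=C\,dy,\qquad v(m)+Cm=0 .
\end{equation}
Conversely, these conditions imply that $v$ is holomorphic and satisfies
\eqref{eq:fibred} with $P=Q=0$, and so $\delta\Pi=0$.

The second condition in \eqref{eq:D.criterion} says that $v(x_1)=Cx_1+\chi$ with
$\chi$ as in \eqref{eq:chi}. By \eqref{eq:m}, the last two say that $v^0=v(x_0)$
depends only on $x_0$ and that
\[
 (v^0)'+\nu v^0=C,\qquad m_0\,(C-\nu v^0)=0 .
\]
In D1 this means $v^0=Cx_0+\mathrm{const}$. In D2a it means $C=0$ and
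$v^0=\mathrm{const}$. In D2b and D3 it means $v^0=C/\nu$. \qed

\subsection{Homothetic vector fields of $h$}
If $K$ is constant, then $\dim\kalg=3$. In that case $\halg=\kalg$ for $K\ne0$,
and $\dim\halg=4$ for $K=0$.

If $K$ is not constant, then $\dim\kalg\le1$. Indeed, two linearly independent
Killing fields are holomorphic in $\zeta$ and their quotient is not a real
constant. They are thus pointwise independent on a dense set, and both annihilate
$K$. Since $\kalg$ is an ideal of codimension at most one in $\halg$, and
$\del_{s_0}\in\halg$, the dimension of $\halg$ is $1$ or $2$. As in \cite{MSV},
the ideal property lets us find the second generator.

\begin{lemma}\label{la:h}
\textup{(i)} Let $\nu=0$. Then $K=-\frac12G''$, and $\dim\halg=2$ if and only if
$G$ is as in \eqref{eq:G0}. In that case $\halg$ is spanned by $\del_{s_0}$ and
$u=(\mu_1+2)s_0\del_{s_0}-(\mu_1s_1+\mu_2)\del_{s_1}$, and $\lie_uh=2h$.

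\noindent\textup{(ii)} Let $\nu\ne0$. Then $K$ is constant if and only if
$G=k_3e^{k_2s_1}$, and then $K=0$. Moreover, $\dim\halg=2$ if and only if
\[
 G=k_3(\sin\xi)^{\nu/k_1-2},\qquad \xi=k_1s_1+k_2,\qquad k_1\ne0,\ \nu/2,
\]
with $\sin\xi>0$. In that case $\halg$ is spanned by $\del_{s_0}$ and the Killing
field $u=e^{-k_1s_0}(\cos\xi\,\del_{s_0}-\sin\xi\,\del_{s_1})$.
\end{lemma}

\begin{proof}
(i) The formula for $K$ follows from $\lambda=G$. Let $\dim\halg=2$, so that
$\kalg=\langle\del_{s_0}\rangle$, and choose $u$ with $C=2$. Define $\mu_1$ by
$[\del_{s_0},u]=(\mu_1+2)\del_{s_0}$. Then $u^0_{s_0}=\mu_1+2$ and
$u^1=u^1(s_1)$. From $\lie_u(ds_0\wedge ds_1)=2\,ds_0\wedge ds_1$ we get
$u^1=-(\mu_1s_1+\mu_2)$. The $ds_0^2$-component of $\lie_uh=2h$ is now
\[
 (\mu_1s_1+\mu_2)\,G'=2(\mu_1+1)\,G .
\]
The solutions with non-constant $G''$ are the functions \eqref{eq:G0}.
Conversely, this equation implies $\lie_uh=2h$ for the stated $u$.

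(ii) The first claim follows from $K=-(\log|G|)''/(2e^{\nu s_0}G)$. Let $K$ be
non-constant. As $\del_{s_0}$ is not Killing, $\dim\halg=2$ if and only if there
is a Killing field $u\ne0$. It satisfies $[\del_{s_0},u]=-k_1u$ for some
$k_1\in\RR$ and is holomorphic, so $u^0+iu^1=e^{-k_1\zeta-ik_2}$ up to a real
factor. For such a field the Killing equation reads
\[
 G'\sin\xi=(\nu-2k_1)\,G\cos\xi .
\]
If $k_1=0$ or $k_1=\nu/2$, any solution has constant $G'/G$, and then $K=0$.
Otherwise $\sin\xi$ has no zeros, and is positive after a shift of $k_2$ by $\pi$
if necessary. Integration gives the stated $G$, for which $K$ is not constant.
\end{proof}

\subsection{Finalising the proof of Theorem~\ref{thm:D}}\label{sec:D.final}
By Proposition~\ref{prop:D},
\[
 \dim\palg(g)=2+\dim\halg\ \ \text{(D1)},\qquad 2+\dim\kalg\ \ \text{(D2a)},\qquad
 1+\dim\halg\ \ \text{(D2b, D3)}.
\]
In the case D1, $K$ is not identically zero, by Theorem~\ref{thm:HSC}. All
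dimensions in Theorem~\ref{thm:D} follow. To obtain generators, it remains to
list the functions $\chi$ of \eqref{eq:chi}. For a Killing field,
$\chi=\tau(u)+E$, where $dE=\iota_ud\tau$.

\smallskip\noindent\textbf{Cases D1 and D2a.}
The field $\del_{s_0}$ has $\chi=s_1$, which gives $\palg_0$. The field $u$ of
Lemma~\ref{la:h}(i) has $\chi=0$, which gives the fourth generator in D1(ii).

Let $K$ be constant, so that $D=G'^2-2GG''$ is constant. The field
$u=E_{s_1}\del_{s_0}-E_{s_0}\del_{s_1}$ is Killing if and only if
$2GE_{s_0s_1}=G'E_{s_0}$ and $G^2E_{s_1s_1}=E_{s_0s_0}$, and its lift is
\[
 (E-s_0E_{s_0})\,\del_{x_1}+E_{s_1}\del_{s_0}-E_{s_0}\del_{s_1}.
\]
Since $G^2(\sqrt{|G|})''=-\frac14D\sqrt{|G|}$, the two generators beyond
$\palg_0$ are obtained from
\begin{align*}
 E&=\sqrt{|G|}\cos(\tfrac12\sqrt D\,s_0),&E&=\sqrt{|G|}\sin(\tfrac12\sqrt D\,s_0)&&\text{if }D>0,\\
 E&=\sqrt{|G|}\exp(\tfrac12\sqrt{-D}\,s_0),&E&=\sqrt{|G|}\exp(-\tfrac12\sqrt{-D}\,s_0)&&\text{if }D<0,\\
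 E&=\sqrt{|G|}\,s_0,&E&=\sqrt{|G|}\,s_0^2+b(s_1)&&\text{if }D=0,
\end{align*}
where $b''=2|G|^{-3/2}$.

\smallskip\noindent\textbf{Cases D2b and D3.}
Here $\tau=\nu^{-1}\lambda\,ds_1$. The field $\del_{s_0}$ has $C=\nu$ and
$\chi=0$, which gives $\palg_\nu$. For the Killing field $u$ of
Lemma~\ref{la:h}(ii), the closed form $\iota_ud\tau=\lambda(u^0ds_1-u^1ds_0)$
depends on $s_0$ only through the factor $e^{(\nu-k_1)s_0}$. Hence the third
generator is $\chi\del_{x_1}+u$, with
\[
 \chi=\frac{k_1\,\lambda\,u^1}{\nu(k_1-\nu)}\quad\text{if }k_1\ne\nu,\qquad
 \chi=k_3\big(s_0+\nu^{-1}\log\sin\xi\big)\quad\text{if }k_1=\nu .
\]
Finally, let $G=k_3e^{k_2s_1}$. Define flat coordinates by
$z_1+iz_2=e^{c\zeta}/c$, where $c=\frac12(\nu-ik_2)$. Then
$h=k_3(dz_1^2+dz_2^2)$, and $\halg$ is spanned by $\del_{s_0}$, $\del_{s_1}$,
$\del_{z_1}$ and $\del_{z_2}$. The three generators beyond $\palg_\nu$ are
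\[
 \frac{k_2}{\nu}\,\del_{x_0}+k_2x_1\del_{x_1}+\del_{s_1},\qquad
 \big(\tau(\del_{z_1})+k_3z_2\big)\del_{x_1}+\del_{z_1},\qquad
 \big(\tau(\del_{z_2})-k_3z_1\big)\del_{x_1}+\del_{z_2}.
\]
Theorem~\ref{thm:D} is proved. \qed

\section{Final remarks}

The particular functions in Fact~\ref{fact} entered only through
\eqref{eq:logder}, \eqref{eq:m} and the form of $h$. Proposition~\ref{prop:LC}
therefore holds for every metric \eqref{eq:ortho} of non-constant HSC with
analytic $\Theta_0,\Theta_1$. Likewise, \eqref{eq:D.criterion} characterises the
c-projective vector fields of every metric \eqref{eq:Calabi} of non-constant HSC,
with arbitrary smooth $\phi$ and $h$.

\end{document}
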